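\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NE}{\mathrm{NE}}
\newcommand{\nee}{\mathrm{ne}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Longest chains in families of rectangles and the hidden symmetries of last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rubey showed that the distribution of the longest northeast chain in fillings of a moon polyomino survives a reordering of the polyomino, and Dauvergne found many further rearrangements that preserve the joint law of the last passage times across several rectangles. We determine all such rearrangements in the model where every row and every column carries its own parameter. For an arbitrary family of rectangles, a rearrangement preserves the joint distribution of the longest chains if and only if it does so for every pair of rectangles. This happens exactly when it preserves the orientation of each $2\times2$ square that lies in one rectangle and has a single cell in another. In that case we construct a bijection which preserves the row sums, the column sums, and the Robinson--Schensted--Knuth shape of every rectangle. The proof interchanges adjacent blocks of rows, and passes through arrangements that cannot be drawn in the plane. We also characterize the polyominoes in which the longest northeast and southeast chains are equidistributed.
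\end{abstract}

\section{Introduction}

The length of the longest chain in a filling of a diagram has symmetries that cannot be seen in the diagram itself. Chen, Deng, Du, Stanley and Yan \cite{CDDSY} found one for crossings and nestings of set partitions, and Krattenthaler \cite{Kra} extended it to fillings of Ferrers shapes. Jonsson \cite{Jon} showed that the columns of a stack polyomino may be reordered without changing the number of maximal fillings with bounded chains. Rubey \cite{Rubey} treated arbitrary fillings of moon polyominoes and kept track of all the maximal rectangles at once. Poznanovi\'c and Yan \cite{PY} then gave a bijective treatment of 01-fillings in which only two adjacent rows are exchanged at a time, at the price of leaving the class of moon polyominoes along the way. Jel\'inek and Karpilovskij \cite{JK} carried the symmetry between northeast and southeast chains to a class of skew shapes.

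The same phenomenon appeared in probability, where the weight of the heaviest chain in a rectangle is called a last passage time. Borodin, Gorin and Wheeler \cite{BGW} discovered a shift invariance of vertex models and polymers, and conjectured a more general one. For geometric and exponential last passage percolation the conjecture was proved by Dauvergne \cite{Dau}, as part of a large family of ``hidden invariances''. These allow one to shift the levels of a tower of crossing rectangles, to permute the strands of a lattice of rectangles, and to slide two families past each other. Galashin \cite{Gal} proved that for height functions of the colored six-vertex model in a skew domain, a transformation that preserves the law of each observable also preserves their joint law. Related results are in \cite{BEMSS,Zhang}.

The conditions in \cite{Rubey} and \cite{Dau} are sufficient ones. The criterion in \cite{Gal} is also necessary, but it concerns observables whose endpoints lie on the boundary of a common domain, and it fails for rectangles in general position (Example~\ref{exa:single}). This leaves open the basic question: \emph{given an arbitrary family of rectangles, which rearrangements preserve the joint law of their last passage times?} We know of no earlier answer.

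In this paper we answer the question for the inhomogeneous model, in which the parameters travel with the rows and columns. Combinatorially, this means that all row sums and column sums are prescribed. We show that the joint distribution is preserved as soon as the distribution of each pair is, and that this can be tested on fillings with only two nonzero entries. For identically distributed weights we obtain a general sufficient condition, but not a converse.

Our plan is the one of Poznanovi\'c and Yan. Two arrangements in the plane are usually not joined by interchanges of adjacent rows, so we enlarge the class of arrangements until they are. The role of their almost-moon polyominoes is played by \emph{layouts}, in which different columns may list the rows in different orders. The bijection that we apply to a single rectangle is not new in substance. It is Sch\"utzenberger's evacuation performed on one of the two RSK tableaux, much as Rubey uses promotion. The fact that these tableaux separately control the horizontal and the vertical crossings of a rectangle is the basis of \cite{Dau} (see also \cite{NY}), and we borrow the word \emph{flip} from \cite{Gal}. What is new is the criterion, and the proof that flips connect any two layouts that satisfy it.

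Section 2 fixes the notation, states the main theorem and derives its corollaries. In Section 3 we construct the flip and use it to interchange adjacent blocks of rows. In Section 4 we complete the proof of the theorem. Section 5 contains comments and two examples that show the limits of the result.

\section{Notation and statements of the main results}

Let $X$ and $Y$ be finite sets with at least two elements each. Their elements are called \emph{rows} and \emph{columns}. A \emph{filling} is a map $M:X\times Y\to\mathbb{N}=\{0,1,2,\dots\}$. We write $\F$ for the set of all fillings, and $\F(\mathbf{x},\mathbf{y})$ for those with row sums $\mathbf{x}$ and column sums $\mathbf{y}$.

A \emph{rectangle} is a nonempty set of cells of the form $u=A_u\times B_u$ with $A_u\subseteq X$ and $B_u\subseteq Y$. A \emph{chart} of $u$ consists of a linear order on $A_u$, read from bottom to top, and a linear order on $B_u$, read from left to right. To \emph{rotate} a chart is to reverse both orders. Given a chart, we let $\NE(M,u)$ be the largest sum of the entries of $M$ along a chain of cells of $u$ that goes weakly up and weakly to the right. This is the \emph{last passage time} across $u$. We let $\nee(M,u)$ and $\se(M,u)$ be the largest sizes of chains of nonzero cells of $u$ that go strictly northeast and strictly southeast, respectively. Finally, $\lambda(M,u)$ is the shape of the RSK tableaux of the restriction of $M$ to $u$. Its first part is $\NE(M,u)$, and its number of parts is $\se(M,u)$.

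Two rectangles \emph{overlap} if they have a common cell. We write
\[
u\preceq v \quad\text{if}\quad A_u\subseteq A_v \text{ and } B_u\supseteq B_v .
\]
This is a partial order. Comparable rectangles are said to \emph{cross}. Rectangles that overlap but do not cross are \emph{interlocked}. See Figure~\ref{fig:pairs}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (0,1) rectangle (4,2); \draw (1.5,0) rectangle (2.5,3);
\node at (0.6,1.5) {$u$}; \node at (2,0.45) {$v$};
\begin{scope}[xshift=7cm]
\draw (0,1) rectangle (2,2); \draw (1,0) rectangle (4,3);
\node at (0.45,1.5) {$u$}; \node at (3.5,0.45) {$v$};
\draw[densely dotted] (1.5,1.5) rectangle (3.2,2.5);
\fill (1.5,1.5) circle (3pt); \fill (3.2,2.5) circle (3pt);
\draw[fill=white] (1.5,2.5) circle (3pt); \draw[fill=white] (3.2,1.5) circle (3pt);
\end{scope}
\end{tikzpicture}
\caption{Left: crossing rectangles, $u\preceq v$. Right: interlocked rectangles and a pinned square, whose rising diagonal is drawn in black.}
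\label{fig:pairs}
\end{figure}

Charts of two overlapping rectangles $u$ and $v$ are \emph{compatible} if there is a linear order on $A_u\cup A_v$ in which $A_u$ and $A_v$ are intervals carrying the orders of their charts, and the same holds for the columns.

Throughout the paper $\R$ is a set of rectangles. We always include in $\R$ the \emph{lines} $\{r\}\times Y$ and $X\times\{c\}$. This costs nothing, since the shape of a line records only its sum.

\begin{defi}
A \emph{layout} of $\R$ is a choice of a chart for each member of $\R$ such that any two overlapping members have compatible charts.
\end{defi}

If $X$ and $Y$ are ordered so that every $A_u$ and every $B_u$ is an interval, then the induced charts form a layout, which we call \emph{planar}. Thus two planar layouts are two drawings of the same rectangles that differ by a permutation of the rows and a permutation of the columns. In a general layout each line has its own order. Since overlapping rectangles lie on a common row and a common column, a choice of charts is a layout as soon as every member is compatible with the lines that meet it.

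A \emph{square} is a rectangle with two rows and two columns. It is \emph{pinned} if it is contained in some member of $\R$, and some other member of $\R$ contains exactly one of its four cells. In a layout, one of the two diagonals of a pinned square goes northeast. We call it the \emph{rising diagonal}. By compatibility, it does not matter which member containing the square is used to decide this. Our main result is the following, in which a subscript indicates the layout that supplies the charts.

\begin{thm}\label{thm:main}
For two layouts $\K$ and $\cL$ of $\R$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a bijection $\phi:\F\to\F$ that preserves the row sums and the column sums, and satisfies $\lambda_{\cL}(\phi(M),u)=\lambda_{\K}(M,u)$ for all $M\in\F$ and $u\in\R$.
\item[(b)] The vectors $(\NE_{\K}(M,u))_{u\in\R}$ and $(\NE_{\cL}(M,u))_{u\in\R}$ have the same distribution over every set $\F(\mathbf{x},\mathbf{y})$.
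\item[(c)] For all $u,v\in\R$, the pair $(\NE(M,u),\NE(M,v))$ has the same distribution in $\K$ and in $\cL$ over every set $\F(\mathbf{x},\mathbf{y})$.
\item[(d)] Every pinned square has the same rising diagonal in $\K$ and in $\cL$.
\end{enumerate}
\end{thm}

It is clear that (a) implies (b) and that (b) implies (c). To see that (c) implies (d), let $\{r,r'\}\times\{c,c'\}\subseteq v$ be a square whose only cell in $u$ is $(r,c)$. Prescribe the sum $1$ in the rows $r,r'$ and the columns $c,c'$, and the sum $0$ elsewhere. There are two such fillings, and only the one supported on $\{(r,c),(r',c')\}$ has $\NE(M,u)=1$. For this filling $\NE(M,v)$ equals $2$ if its support is the rising diagonal, and $1$ otherwise. The remaining implication, from (d) to (a), is proved in Sections 3 and 4.

In the \emph{geometric model} the entries $W_{rc}$ of the filling are independent, with $\Pr(W_{rc}=n)=(1-a_rb_c)(a_rb_c)^n$ for parameters $a_r,b_c\in[0,1)$. In the \emph{exponential model} they are independent exponential variables of rate $a_r+b_c$, where $a_r,b_c>0$. Note that in the geometric model $\Pr(\NE(W,u)=0)=\prod_{(r,c)\in u}(1-a_rb_c)$. Hence a rearrangement that preserves the laws for all parameters must keep the set of rows and the set of columns of each rectangle, and there is no loss in fixing $\R$.

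\begin{cor}\label{cor:lpp}
In either model, the joint law of the last passage times across the members of $\R$ is the same in $\K$ and $\cL$ for all parameters if and only if this is true for every pair of members, if and only if condition (d) holds.
\end{cor}

\begin{proof}
In the geometric model the probability of a filling depends only on its row and column sums, so (b) gives the equality of the joint laws. The exponential model is the limit of $\epsilon W$ as $\epsilon\to0$ in the geometric model with parameters $e^{-\epsilon a_r}$ and $e^{-\epsilon b_c}$.

Conversely, take a pinned square as above, and let the parameters of all other rows and columns tend to $0$ in the geometric model, or to $\infty$ in the exponential one. In the limit $\NE(W,u)=W_{rc}$, and $\NE(W,v)-\NE(W,u)$ equals
\[
W_{r'c'}+\max(W_{rc'},W_{r'c})\qquad\text{or}\qquad W_{rc'}+W_{r'c}+\max(W_{r'c'}-W_{rc},0),
\]
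according to whether $(r,c)$ is on the rising diagonal or not. The first variable is independent of $W_{rc}$ and the second is not. So the law of the pair determines the rising diagonal.
\end{proof}

Because Theorem~\ref{thm:main} is not restricted to planar layouts, it also applies to rearrangements that do not come from permuting whole rows and columns of the plane. By a \emph{box} we mean a product of two finite intervals of $\mathbb{Z}$, with its usual chart.

\begin{cor}\label{cor:iid}
Let $u_1,\dots,u_n$ and $u'_1,\dots,u'_n$ be two sequences of distinct boxes, and fill $\mathbb{Z}^2$ with independent, identically distributed geometric or exponential weights. The two sequences of last passage times have the same joint law in each of the following cases.
\begin{enumerate}
\item[(i)] There is a bijection $f:\bigcup u_i\to\bigcup u'_i$ that maps the rows and columns of each $u_i$ onto the rows and columns of $u'_i$, respectively, and maps the rising diagonal of each pinned square to the rising diagonal of its image.
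\item[(ii)] Neither sequence has an interlocked pair, $u_i$ and $u'_i$ have the same height and the same width, and $u_i\preceq u_j$ if and only if $u'_i\preceq u'_j$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Join two cells if they lie in the same row of the same $u_i$. The connected components are horizontal segments; let $X$ be the set of them. Define a set $Y$ of vertical segments likewise, and add unused elements to $X$ and $Y$ if necessary. A cell is determined by its two segments, so each $u_i$ becomes a rectangle in $X\times Y$. Order the line of a segment by listing first the segments that meet it, in their natural order, and then all others. With the usual charts of the boxes this is a layout. The map $f$ carries segments to segments, so the boxes $u'_i$ give a second layout of the same rectangles. Now apply Corollary~\ref{cor:lpp} with constant parameters.

(ii) We choose bijections $\alpha_i:A_{u_i}\to A_{u'_i}$ such that $\alpha_j$ extends $\alpha_i$ whenever $u_i\preceq u_j$. This can be done by induction along $\preceq$. Indeed, the maximal boxes among those strictly below $u_j$ have disjoint sets of rows, for otherwise two of them would overlap in a column of $u_j$ and hence be comparable. The same holds in the second sequence. So their bijections can be combined and then extended arbitrarily. Choose bijections $\beta_i$ of the columns in the same way, using the reverse order. The maps $\alpha_i\times\beta_i$ agree on overlaps, and so do their inverses. They define a bijection $f$ as in (i), since there are no pinned squares.
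\end{proof}

For example, let $2n$ boxes form a closed ring in which each one crosses its two neighbors and misses all the others. Then the joint law does not depend on the path that the ring takes through the plane, as long as the dimensions of the boxes stay the same.

Our last corollary concerns an arbitrary \emph{polyomino} $\cP$, that is, a finite subset of $\mathbb{Z}^2$. For a filling $M$ of $\cP$ by nonnegative integers, let $\nee(M)$ and $\se(M)$ be the maxima of $\nee(M,u)$ and $\se(M,u)$ over the maximal boxes $u\subseteq\cP$. The ``if'' part of the following statement was known for Ferrers shapes \cite{Kra}, for moon polyominoes \cite{Rubey}, and, up to a permutation of the row and column sums, for skew shapes \cite{JK}.

\begin{cor}\label{cor:poly}
The statistics $\nee$ and $\se$ are equidistributed over the fillings of $\cP$ with any prescribed row and column sums if and only if no two maximal boxes of $\cP$ are interlocked.
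\end{cor}

\begin{proof}
Suppose that no two maximal boxes are interlocked. Embed $\cP$ in a large box $X\times Y$, and let $\R$ consist of the maximal boxes and the lines. There are no pinned squares, so (a) holds for the given layout and its mirror image, in which $\se$ becomes $\nee$. This proves the equidistribution for fillings of $X\times Y$. When fillings are counted by their row and column sums, the cells outside $\cP$ contribute the same factor $\prod_{(r,c)\notin\cP}(1-a_rb_c)^{-1}$ to both generating functions, and it can be cancelled.

Now let $u$ and $v$ be interlocked maximal boxes. If $A_u\subseteq A_v$, then $A_u\times(B_u\cup B_v)\subseteq\cP$, and maximality gives $u\preceq v$. By symmetry, neither the rows nor the columns of $u$ and $v$ are nested. After a reflection we may assume that $v$ lies northeast of $u$. Let $(r,c)\in u\cap v$, let $r'$ be the first row above $u$, and let $c'$ be the first column to its right. Since $u$ is maximal, there are $r''\in A_u\setminus A_v$ and $c''\in B_u\setminus B_v$ such that $(r'',c')$ and $(r',c'')$ are not in $\cP$. Exactly three fillings of $\cP$ have sum $1$ in each of $r'',r,r',c'',c,c'$ and sum $0$ elsewhere. Their values of $(\nee,\se)$ are $(2,1)$, $(1,2)$ and $(1,2)$.
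\end{proof}

\section{Interchanging adjacent blocks of rows}

An \emph{atlas} is an arbitrary choice of a chart for each member of $\R$. We call two atlases \emph{equivalent} if there is a bijection as in Theorem~\ref{thm:main}(a). Since $\R$ contains the lines, a bijection that preserves all the shapes also preserves the row and column sums.

Consider a filling of a rectangle with a chart. Its \emph{column word} is obtained by reading the columns from left to right, each from bottom to top, and writing the letter $r$ exactly $M(r,c)$ times at the cell $(r,c)$. The \emph{row word} is defined by exchanging the roles of rows and columns. Let $P$ and $Q$ be the insertion tableaux of these two words. We use the following classical facts \cite[Chapters 2--4 and Appendix A.1]{Ful}.
\begin{enumerate}
\item[(R1)] The map $M\mapsto(P,Q)$ is a bijection onto the pairs of semistandard tableaux of a common shape whose entries are rows and columns, respectively.
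\item[(R2)] Two words have the same insertion tableau if and only if they are Knuth equivalent. Knuth equivalence is preserved by concatenation, and by erasing all letters outside an interval of the alphabet.
\item[(R3)] There is a shape-preserving bijection $T\mapsto T^*$ from the tableaux over an ordered alphabet to those over the reversed alphabet, with $T^{**}=T$, such that rotating the chart replaces $(P,Q)$ by $(P^*,Q^*)$.
\end{enumerate}
By (R3), rotating some of the charts of an atlas changes none of the shapes, and so gives an equivalent atlas.

\begin{defi}
Let $R=I\times J$ be a rectangle, not necessarily in $\R$. A \emph{frame} for $R$ in an atlas is a chart of $R$, together with a division of the members of $\R$ that overlap $R$ into \emph{wide} and \emph{tall} ones, such that
\begin{enumerate}
\item[(1)] $u\preceq R$ for every wide $u$, and $R\preceq v$ for every tall $v$;
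\item[(2)] the chart of each wide or tall member, or else its rotation, is compatible with the chart of $R$.
\end{enumerate}
Given a frame, we \emph{flip} $R$ by reversing the interval $J$ in the chart of each wide member, and the interval $I$ in the chart of each tall member.
\end{defi}

\begin{lem}\label{lem:flip}
A flip turns an atlas into an equivalent atlas.
\end{lem}

\begin{proof}
Flipping commutes with rotating charts, so we may assume that no rotation is needed in (2). Write $(I,J)$ for the chart of $R$, and use a bar for a reversed order. Let $M$ be a filling whose restriction to $R$ has the tableaux $(P,Q)$ in the chart $(I,J)$. Let $M'$ agree with $M$ outside $R$, and let its restriction to $R$ have the tableaux $(P^*,Q)$ in the chart $(\bar I,J)$. By (R1) and (R3), the map $M\mapsto M'$ is a bijection, and $M'$ has the tableaux $(P,Q^*)$ in the chart $(I,\bar J)$.

Let $u$ be wide. Before the flip, the column word of $M$ in $u$ has the form $xzy$, where $z$ is the column word of $M$ in $(I,J)$ restricted to the interval $A_u$ of $I$. After the flip, the column word of $M'$ in $u$ is $xz'y$, where $z'$ is the column word of $M'$ in $(I,\bar J)$ restricted to $A_u$. The two words on $R$ have the same insertion tableau $P$. By (R2) the words $xzy$ and $xz'y$ are Knuth equivalent, so the shape of $u$ is unchanged. For a tall member the same argument applies to the row words, the chart $(\bar I,J)$ and the tableau $Q$. The other members are not affected.
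\end{proof}

Let $u$ and $v$ be interlocked members of $\R$. If $r\in A_u\cap A_v$ and $r'\in A_v\setminus A_u$, we call $\{r,r'\}$ a \emph{rigid pair of $v$}, \emph{witnessed} by $u$. Rigid pairs of columns are defined in the same way. Two atlases \emph{agree on rigid pairs} if, for every $v$, their charts of $v$ order each rigid pair of $v$ in the same way.

\begin{lem}\label{lem:rigid}
The atlases before and after a flip agree on rigid pairs.
\end{lem}

\begin{proof}
Let $\{r,r'\}$ be as above, and suppose that flipping $I\times J$ changes its order in $v$. Then $v$ is tall and $r,r'\in I$. For $c\in B_u\cap B_v\subseteq J$, the cell $(r,c)$ lies in both $u$ and $I\times J$. Since $r'\notin A_u$, the member $u$ is not tall. Hence it is wide, and $u\preceq v$, a contradiction. Columns are treated in the same way.
\end{proof}

We say that a family of rectangles is \emph{connected} if its overlap graph is connected. The next lemma is our counterpart of the interchange of two adjacent rows in \cite{PY}. The interchange takes place only in the columns where it is forced.

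\begin{lem}\label{lem:swap}
Let $\K$ be a layout, let $\T\subseteq\R$ be a nonempty connected family, and put $J=\bigcup_{w\in\T}B_w$. Let $I$ and $I'$ be nonempty sets of rows such that
\begin{enumerate}
\item[(1)] in every $w\in\T$, the sets $I$ and $I'$ are intervals, with $I$ immediately below $I'$;
\item[(2)] every $u\in\R\setminus\T$ that overlaps $R=(I\cup I')\times J$ satisfies $u\preceq I\times J$ or $u\preceq I'\times J$.
\end{enumerate}
Then interchanging the blocks $I$ and $I'$ in the charts of the members of $\T$ gives a layout equivalent to $\K$.
\end{lem}

\begin{proof}
Call the members of $\T$ tall, and the other members that overlap $R$ wide. Since $\T$ is connected, all tall members order $I\cup I'$ in the same way. In the chart of a wide member each $B_w$, $w\in\T$, is an interval with the order that it has in $w$. By connectedness $J$ is an interval too, and any two consecutive elements of $J$ lie in a common $B_w$. Hence all wide members order $J$ in the same way. (Wide members exist, namely the lines through the rows of $R$.) These two orders give a frame for $R$.

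Flip $R$. Now the chart $(\bar I,J)$ gives a frame for $I\times J$, because it is compatible with the tall members and with the rotations of the wide members that overlap $I\times J$. Flip $I\times J$, and then flip $I'\times J$ in the same way. In a wide member, $J$ has been reversed twice. In a tall member we have reversed $I\cup I'$, then $I$, and then $I'$, which interchanges the two blocks. By Lemma~\ref{lem:flip} the new atlas is equivalent to $\K$.

To see that it is a layout, it suffices to compare a member $z$ with the line $X\times\{c\}$ for $c\in B_z$. If $c\notin J$, neither chart has changed. If $c\in J$, then the line belongs to $\T$ by (2). In this case either $z\in\T$, or $A_z$ is contained in $I$, contained in $I'$, or disjoint from both. So $A_z$ is still an interval of the line, with the correct order.
\end{proof}

\begin{lem}\label{lem:sort}
Two layouts $\K$ and $\cL$ that agree on rigid pairs are equivalent.
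\end{lem}

\begin{proof}
We first change the row orders of $\K$ into those of $\cL$, leaving the column orders alone. The row orders are determined by the lines $X\times\{c\}$. We use induction on the total number of pairs of rows that these lines order differently in $\K$ and $\cL$.

If this number is positive, there is a line $X\times\{c_0\}$ in which some row $r$ is immediately below a row $r'$ in $\K$, but above $r'$ in $\cL$. Among the members of $\R$ that contain both rows $r$ and $r'$, let $\T$ be the connected component of this line, and put $J=\bigcup_{w\in\T}B_w$. Call a pair of sets $(I,I')$ with $r\in I$ and $r'\in I'$ \emph{good} if, in every $w\in\T$,
\begin{itemize}
\item $I$ and $I'$ are intervals in $\K$, with $I$ immediately below $I'$, and
\item every row of $I$ is above every row of $I'$ in $\cL$.
\end{itemize}
By compatibility and connectedness, $(\{r\},\{r'\})$ is good. Choose a good pair with $|I|+|I'|$ as large as possible. We check condition (2) of Lemma~\ref{lem:swap}.

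Let $u\notin\T$ contain a cell $(s,c)$ with $s\in I\cup I'$ and $c\in J$, so that $u$ overlaps a member of $\T$. We assume $s\in I$, the case $s\in I'$ being symmetric. If $A_u$ met $I'$, then it would contain the rows between, among them $r$ and $r'$, and $u$ would belong to $\T$. So $A_u\cap I'=\emptyset$.

Let $w$ be any member of $\T$ that overlaps $u$. We have $s\in A_u\cap A_w$ and $r'\in A_w\setminus A_u$, and the two layouts order $\{s,r'\}$ differently in $w$. Hence this pair is not rigid, so $u$ and $w$ cross. Since $r'\notin A_u$, this means $u\preceq w$. In particular $B_w\subseteq B_u$, so every member of $\T$ that overlaps $w$ also overlaps $u$. By connectedness, $u\preceq w$ for all $w\in\T$.

It follows that $J\subseteq B_u$, and that $A_u$ is an interval of every $w\in\T$ in both layouts. This interval contains $s$ and avoids $I'$, so $(I\cup A_u,I')$ is good. By maximality $A_u\subseteq I$, and therefore $u\preceq I\times J$.

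Now Lemma~\ref{lem:swap} applies. Each pair of rows whose order is changed by the interchange acquires the order that it has in $\cL$. So the new layout still agrees with $\cL$ on rigid pairs, and it has fewer disagreements. This completes the induction. Finally, we repeat the argument with the roles of rows and columns exchanged.
\end{proof}

\section{Layouts with the same pinned squares}

In this section we prove that (d) implies (a). Condition (d) does not force $\K$ and $\cL$ to agree on rigid pairs, because parts of the family may have been turned upside down. We first show that nothing else can happen.

\begin{lem}\label{lem:sign}
Suppose that the layouts $\K$ and $\cL$ satisfy (d). There are signs $\epsilon(v)=\pm1$, $v\in\R$, such that interlocked members have the same sign, and such that $\K$ and $\cL$ order each rigid pair of $v$ in the same way if $\epsilon(v)=1$, and in opposite ways if $\epsilon(v)=-1$.
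\end{lem}

\begin{proof}
Give a pair of rows or columns of a member the sign $1$ if the two layouts order it in the same way, and $-1$ otherwise. Let $u$ and $v$ be interlocked. We claim that the rigid pairs of $v$ witnessed by $u$, and those of $u$ witnessed by $v$, all have the same sign. We use two observations about these pairs.
\begin{itemize}
\item[(i)] If neither of $A_u,A_v$ contains the other, then in each layout the sets $A_u\setminus A_v$, $A_u\cap A_v$ and $A_v\setminus A_u$ follow one another in this order or in the reverse order. So all the pairs of rows have the same sign. The same holds for columns.
\item[(ii)] If $A_v\not\subseteq A_u$ and $B_v\not\subseteq B_u$, then any of the pairs of rows of $v$ and any of the pairs of columns of $v$ span a pinned square. By (d), all the pairs of $v$ have the same sign.
\end{itemize}
If $A_u=A_v$, then neither of $B_u,B_v$ contains the other, and (i) proves the claim. The case $B_u=B_v$ is similar. Otherwise, since $u$ and $v$ do not cross, the hypothesis of (ii) holds after possibly exchanging their names. If $u$ also has rigid pairs of rows witnessed by $v$, then (i) applies to the rows and shows that these have the same sign as the pairs of $v$. The same goes for columns. This proves the claim. Denote the common sign by $\epsilon(u,v)$.

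Next we show that $\epsilon(u,v)=\epsilon(v,w)$ if $u\neq w$ are both interlocked with $v$.

\medskip
\fbox{\textbf{Case I.}} The three rectangles have no common cell. Then $u\cap v$ and $w\cap v$ have disjoint sets of rows or disjoint sets of columns, say rows. A row of $u\cap v$ and a row of $w\cap v$ form a rigid pair of $v$ that is witnessed by both $u$ and $w$. So the two signs are equal.

\medskip
\fbox{\textbf{Case II.}} The three rectangles contain a cell $(r,c)$. For a row $r'\neq r$, let $s(r')$ be the sign of $\{r,r'\}$ in the line $X\times\{c\}$. For a column $c'\neq c$, let $s(c')$ be the sign of $\{c,c'\}$ in the line $\{r\}\times Y$. Let $D(u,v)$ be the set of rows and columns that belong to exactly one of $u$ and $v$. It is nonempty, and $s$ equals $\epsilon(u,v)$ on it. Likewise $s$ equals $\epsilon(v,w)$ on $D(v,w)$. If these two sets meet, we are done. If not, then $D(u,w)$ is their union, and
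\[
A_u\cap A_w\subseteq A_v\subseteq A_u\cup A_w,\qquad B_u\cap B_w\subseteq B_v\subseteq B_u\cup B_w .
\]
Thus $u\preceq w$ would imply $u\preceq v$, and $w\preceq u$ would imply $w\preceq v$. Both conclusions are false, so $u$ and $w$ are interlocked. Then $s$ is constant on $D(u,w)$, and again the two signs are equal.

\medskip
We can now put $\epsilon(v)=\epsilon(u,v)$ for any $u$ interlocked with $v$, and $\epsilon(v)=1$ if there is no such $u$.
\end{proof}

Rotating the charts with sign $-1$ restores the agreement on rigid pairs, but it destroys compatibility. We therefore enlarge the class of layouts once more.

\begin{defi}
A \emph{twisted layout} is an atlas together with a sign $\tau(u,v)=\tau(v,u)$ for every two distinct overlapping members, such that
\begin{enumerate}
\item[(T1)] the charts of $u$ and $v$ are compatible if $\tau(u,v)=1$, and become compatible when one of them is rotated if $\tau(u,v)=-1$;
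\item[(T2)] $\tau(u,v)\tau(v,w)\tau(u,w)=1$ whenever $u,v,w$ are distinct and have a common cell;
\item[(T3)] $\tau(u,v)=1$ whenever $u$ and $v$ are interlocked.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:untwist}
Every twisted layout can be turned into a layout by a sequence of flips.
\end{lem}

Before proving this lemma we deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (d), and take the signs of Lemma~\ref{lem:sign}. In $\K$, rotate the chart of each $v$ with $\epsilon(v)=-1$. The resulting atlas is equivalent to $\K$ and agrees with $\cL$ on rigid pairs. It is a twisted layout with $\tau(u,v)=\epsilon(u)\epsilon(v)$. By Lemma~\ref{lem:untwist}, flips turn it into a layout $\K'$. By Lemmas~\ref{lem:flip} and \ref{lem:rigid}, the layout $\K'$ is equivalent to $\K$ and agrees with $\cL$ on rigid pairs. By Lemma~\ref{lem:sort} it is equivalent to $\cL$.
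\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:untwist}]
Fix a linear extension of $\preceq$ on $\R$. For a cell $x$, list the members that contain $x$ in this order. By (T2) they fall into at most two classes, with $\tau=-1$ exactly between different classes. Cut the list into maximal runs from one class, and call these runs the \emph{layers} at $x$. By (T3), members of consecutive layers are comparable. Hence $u\prec v$ whenever $u$ is in an earlier layer than $v$. We use induction on the total number of layers at all cells. If every cell has one layer, then $\tau$ is identically $1$ and we have a layout.

Write $h\lhd v$ if $h\prec v$, $\tau(h,v)=-1$, and there is no chain $h\prec v'\prec h'\prec v$ with $\tau=-1$ at each of its three steps. Every rectangle between $h$ and $v$ contains $h\cap v=A_h\times B_v$. Therefore, at \emph{every} cell of $h\cap v$, the relation $h\lhd v$ holds if and only if $v$ is in the layer immediately after that of $h$. This has the following consequence.
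\begin{equation}\label{eq:square}
\begin{gathered}
\text{If $h,h'$ share a row, $v,v'$ share a column,}\\
\text{and $h\lhd v$, $h'\lhd v$, $h\lhd v'$, then $h'\lhd v'$.}
\end{gathered}
\end{equation}
Indeed, the cell in the shared row and the shared column lies in all four rectangles, and we can compare their layers there.

\medskip
\emph{Choosing the rectangle.} Suppose that some cell has two layers, and choose $h_0\lhd v_0$. Let $H$ be the set of members that can be reached from $h_0$ by a sequence of members $h\lhd v_0$ in which consecutive terms share a row. Let $V$ be the set of members that can be reached from $v_0$ by a sequence of members $v$ with $h_0\lhd v$ in which consecutive terms share a column. By \eqref{eq:square} and induction along two such sequences, $h\lhd v$ for all $h\in H$ and $v\in V$. Put
\[
I=\bigcup_{h\in H}A_h,\qquad J=\bigcup_{v\in V}B_v,\qquad R=I\times J .
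\]
Then $h\preceq R\preceq v$ for all $h\in H$ and $v\in V$. Call a member $w$ wide if $w\preceq h$ for some $h\in H$, and tall if $v\preceq w$ for some $v\in V$. No member is both, since $h\prec v$.

Let $w$ contain a cell $x=(r,c)$ of $R$. Choose $h\in H$ with $r\in A_h$ and $v\in V$ with $c\in B_v$, so that $h$ and $v$ are in consecutive layers at $x$. If $w$ is in an earlier layer than $h$, then $w\prec h$. If $w$ is in the layer of $h$, then $w\lhd v$. Applying \eqref{eq:square} to $h$ and $w$ along a sequence in $V$ from $v$ to $v_0$, we get $w\lhd v_0$, and hence $w\in H$. In both cases $w$ is wide. Symmetrically, $w$ is tall if it is in the layer of $v$ or in a later one. Thus every member that overlaps $R$ is wide or tall, and at each cell of $R$ the wide members are separated from the tall ones by the boundary between two layers.

\medskip
\emph{The frame.} Two members of $H$ that share a row lie in the same layer at a cell of $v_0$, so their charts are compatible. Hence all members of $H$ order $J$ in the same way. In each of them $J$ is an interval, being a connected union of the intervals $B_v$, $v\in V$. Likewise, the rotated charts of the members of $V$ all contain $I$ as an interval and order it in the same way. Take these two orders as the chart of $R$. Each $h\in H$ is compatible with the rotation of each $v\in V$, and therefore both are compatible with $R$. If $w\preceq h$, then $w$ or its rotation is compatible with $h$, and hence with $R$. Tall members are treated in the same way. So we have a frame.

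\medskip
\emph{The flip.} Flip $R$, and change the sign of $\tau(u,v)$ whenever $u$ is wide and $v$ is tall. We check that the result is a twisted layout.

For (T1), first let $u$ be wide and $v$ tall, and rotate one chart if necessary so that the two are compatible before the flip. The flip reverses the interval $A_u$ in the chart of $v$ and the interval $B_v$ in the chart of $u$, and both remain intervals. So the charts are now compatible after one more rotation. Next let $u$ be wide, and let $z$ be a member that overlaps $u$ and is not tall. Since $z$ has a row in $I$, either $z$ is wide and $J\subseteq B_z$, or $J\cap B_z=\emptyset$. In both cases, reversing $J$ in the common order of $B_u\cup B_z$ shows that (T1) persists with the same sign. A tall member and a member that is not wide are treated symmetrically, and the other pairs do not change.

For (T2), note that a wide member and a tall member meet only inside $R$. So at a cell outside $R$ no sign changes. At a cell of $R$, either none or two of the three signs change. Condition (T3) persists because a wide member crosses every tall one.

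Finally, at each cell of $R$ two consecutive layers have merged, and all other layers are as before. The total number of layers has decreased, and the induction is complete.
\end{proof}

\section{Concluding remarks}

We close with comments on the hypotheses of Theorem~\ref{thm:main} and on what it leaves open.

\medskip
\noindent $\bullet$ \ \emph{Pairs cannot be replaced by single rectangles.}

This is the point at which arbitrary rectangles differ from the setting of \cite{Gal}.

\begin{exa}\label{exa:single}
Let $u=\{1,2\}\times\{1,2\}$ and $v=\{2,3\}\times\{2,3\}$, and compare the usual layout with its mirror image. Each rectangle alone has the same distribution in both, since a single rectangle has no pinned square. But $v$ is itself a square pinned by $u$, and its rising diagonal changes. So the joint distribution is not preserved.
\end{exa}

\noindent $\bullet$ \ \emph{Identically distributed weights.}

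When all parameters are equal, the law no longer tells the rows apart, and pairs do not determine the joint law.

\begin{exa}
Let $v=\{1,2\}\times\{1,2,3\}$, and consider the single cells $w=\{(2,1)\}$, $u=\{(1,2)\}$ and $u'=\{(2,2)\}$, with independent geometric weights of one positive parameter. The rotation of $v$ takes $u$ to $u'$. Hence the triples $(u,v,w)$ and $(u',v,w)$ have the same law for every pair of last passage times. The event that all three times equal $1$ has positive probability for the first triple. It is impossible for the second, because $w$ and $u'$ lie on a common chain in $v$.
\end{exa}

We have not classified the symmetries of the identically distributed model. Corollary~\ref{cor:iid} gives only a sufficient condition there, and transposition is a symmetry that it does not cover. We have also not determined whether all the maps in that corollary belong to the class constructed in \cite{Dau}. It would be interesting to know whether, in this model, equality of the laws of all triples implies equality of the joint laws.

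\medskip
\noindent $\bullet$ \ \emph{Strict chains in 01-fillings.}

If (d) holds, then the vector $(\nee(M,u))_{u\in\R}$ has the same distribution in $\K$ and $\cL$ over the 01-fillings with any given number of ones. To see this, apply (a) to the mirror images of the two layouts, which also satisfy (d). This gives the equidistribution over the fillings in $\F$ with a given total sum. The vector depends only on the support of $M$, and a support of size $n$ contributes $(t/(1-t))^n$ to the generating function by total sum. These series are linearly independent, and the claim follows. The theorem of \cite{PY} is not a special case, since a chain in an almost-moon polyomino may use a set of rows that is not an interval of the taller rectangles.

\medskip
\noindent $\bullet$ \ \emph{Other models.}

In the proof that (d) implies (a), the fillings enter only through Lemma~\ref{lem:flip}, the invariance under rotation, and the symmetry between rows and columns. Everything else concerns orders on finite sets. Dauvergne \cite{Dau} shows that the separation of horizontal and vertical crossings also holds for the log-gamma polymer. We therefore expect condition (d) to be sufficient for that model as well, but we have not proved it here.

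\end{document}
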